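# Rooted Forests and the Classification of Non-dictatorial Unidimensional Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterji and Zeng (2023) proved that a non-dictatorial unidimensional preference domain is either semi-single-peaked or semi-hybrid, according to whether it admits an invariant, tops-only and strategy-proof rule, and they identified the corresponding two-voter rules. We give a short, self-contained proof of their theorem. Every two-voter strategy-proof rule determines a rooted forest on the alternatives, and a tops-only rule can be read off from its forest. Two completely reversed preferences force the roots to form an interval, and the classification reduces to intersecting intervals. The argument also characterizes two-voter, tops-only and strategy-proof rules on all path-connected domains, and shows that the free zone is unique.

## 1 Introduction

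When all preferences are admissible, a unanimous social choice function that cannot be manipulated must be a dictatorship (Gibbard, 1973; Satterthwaite, 1975). Single-peakedness removes this obstacle (Moulin, 1980). How far must a domain resemble a single-peaked one before it supports a non-dictatorial rule? Chatterji and Zeng (2023), henceforth CZ, answer this question for the domains they call unidimensional. This paper gives a simpler proof of their main theorem, with the same hypotheses and all of its conclusions.

### 1.1 Preference domains

Two weakenings of single-peakedness appear in the answer, and both place the alternatives on a tree. A semi-single-peaked preference declines on the way from its peak to a fixed threshold, and ranks any other alternative below the point where that alternative's path joins this way. A semi-hybrid preference has two thresholds, separated by a free zone in which rankings are largely unconstrained.

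We treat both as one object. Direct the edges of the tree towards the threshold, or towards the free zone, and erase the edges inside the free zone. The result is a rooted forest, with one root in the first case and several in the second.

### 1.2 An outline of the results

The proof has three steps.

1. Given a two-voter strategy-proof rule, draw an arrow from $x$ to an adjacent $y$ if $y$ beats $x$ whichever voter supports it. The arrows form a forest. If the rule is non-dictatorial, a leaf of this forest gives the unique seconds property.
2. A tops-only rule moves one voter's peak along the arrows until it reaches a root or meets the other voter's route. Strategy-proofness amounts to two conditions on each arrow.
3. The reversed preferences force the root set to be an interval. The left end of one such interval can be combined with the right end of another. So either some root set is a single point, or there is a least root set, which is the free zone.

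The original proof has twenty lemmas. It treats the unique seconds property, invariant rules and non-invariant rules separately, and then compares competing trees case by case. Here one forest serves all three purposes, and the comparison of trees becomes Proposition 2(ii). No outside result is used.

Sections 2 and 3 give the definitions, Section 4 states the results, and Section 5 discusses earlier work. The proofs are in the Appendix.

## 2 Preliminaries

Let $A$ be a finite set of $m\ge 3$ alternatives. A preference $P$ is a linear order on $A$, with peak $r_1(P)$. Its best element in $B\subseteq A$ is $\max^P(B)$, and $x\mathrel{R}y$ means that $x=y$ or $x\mathrel{P}y$. A **domain** $\mathbb D$ is a set of preferences. Let $\mathbb D^x$ be its members with peak $x$, and $\mathcal S(\mathbb D^x)$ the set of alternatives they rank second.

Distinct alternatives are **weakly adjacent**, written $x\approx y$, if $\mathbb D$ contains preferences $(x\,y\cdots)$ and $(y\,x\cdots)$. They are **adjacent**, written $x\sim y$, if these two preferences can be chosen to agree from the third place on. Let $G$ be the graph of $\sim$ on $A$. The domain is **unidimensional** if it has the following three properties.

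- **Path-connectedness:** $G$ is connected. In particular, every alternative is a peak.
- **Diversity:** $\mathbb D$ contains completely reversed preferences $\underline P$ and $\overline P$, which are fixed throughout.
- **Leaf symmetry:** if $x$ is a leaf of $G$ and $|\mathcal S(\mathbb D^x)|>1$, then $x\approx z$ for some $z$ not adjacent to $x$.

Under diversity, write $x<y$ if $x\mathrel{\underline P}y$, and label the alternatives $a_1<\dots<a_m$. The notation $[a,b]$, $A_{<c}$, $A_{\ge c}$ and so on refers to this order.

The domain has the **unique seconds property** if $|\mathcal S(\mathbb D^x)|=1$ for some $x$.

### 2.1 Social Choice Functions

A **rule** is a map $f:\mathbb D^n\to A$, $n\ge2$, that selects $x$ whenever all peaks equal $x$. It is **strategy-proof** if no voter can obtain an outcome she prefers by misreporting, and **tops-only** if it depends only on the peaks. A two-voter rule is **invariant** if $f(\underline P,\overline P)=f(\overline P,\underline P)$.

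A rule **behaves like a dictatorship on** $B$ if it selects a fixed voter's peak whenever all peaks lie in $B$. For $B=A$ it is a **dictatorship**. A domain is **non-dictatorial** if, for some $n\geq2$, it admits a strategy-proof rule that is not a dictatorship.

### 2.2 Graphs

Paths have no repeated vertices. In a tree $T$ on $A$, the path from $x$ to $y$, and also its vertex set, is denoted $\langle x,y|T\rangle$. The point of a path $I$ nearest to $z$ is the **projection** $\mathrm{Proj}(z,I)$. For $a\ne b$, put $A^{a\rightharpoonup b}=\{z: a\in\langle z,b|T\rangle\}$. Distinct $a,b$ are **dual-thresholds** if every alternative outside $\langle a,b|T\rangle$ projects onto $a$ or $b$.

A **forest** consists of a nonempty set $M\subseteq A$ of **roots** and one **arrow** $x\to y$ out of each non-root $x$, with no directed cycle. Following arrows from $x$ leads to the **root of** $x$. The alternatives visited, including both ends, form the **route** $\rho(x)$. For a non-root $x$, let
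$$B_x=\{z\in A: x\in\rho(z)\}.$$
If $x\to y$ and $y$ is a root, $B_x$ is a **branch at** $y$. The branches partition $A\setminus M$.

## 3 Preference Domains and Tops-only Rules

### 3.1 Semi-single-peaked and semi-hybrid domains

**Definition 1** (Chatterji, Sanver and Sen, 2013). A preference with peak $p$ is **semi-single-peaked** on $T$ with respect to $t$ if it declines along $\langle p,t|T\rangle$ and ranks each alternative off this path below its projection on the path. These preferences form $\mathbb D_{\rm SSP}(T,t)$. A **semi-single-peaked domain** is a path-connected subset of some $\mathbb D_{\rm SSP}(T,t)$.

**Definition 2** (CZ). Let $a,b$ be dual-thresholds in $T$. The set $\mathbb D_{\rm SH}(T,a,b)$ consists of the preferences $P$, with peak $p$, such that:

- (i) if $p\in A^{a\rightharpoonup b}\setminus\{a\}$, then $P\in\mathbb D_{\rm SSP}(T,a)$ and $\max^P(A^{b\rightharpoonup a})=b$;
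- (ii) the same holds with $a$ and $b$ exchanged;
- (iii) if $p\in\langle a,b|T\rangle$, then $\max^P(A^{a\rightharpoonup b})=a$ and $\max^P(A^{b\rightharpoonup a})=b$.

**Definition 3** (CZ). A path-connected domain $\mathbb D$ is a **semi-hybrid domain** with **free zone** $Z=\langle a,b|T\rangle$ if:

- (H1) $\mathbb D\subseteq\mathbb D_{\rm SH}(T,a,b)$;
- (H2) no tree $T'$ with dual-thresholds $a',b'$ has $\mathbb D\subseteq\mathbb D_{\rm SH}(T',a',b')$ and $\langle a',b'|T'\rangle\subsetneq Z$;
- (H3) if $G$ is a tree, then $\mathbb D\not\subseteq\mathbb D_{\rm SSP}(G,x)$ for every leaf $x$ of the subgraph of $G$ induced on $Z$.

### 3.2 Projection rules and hybrid rules

**Definition 4.** Consider two voters, with peaks $x$ and $y$.

- The **projection rule** on $T$ with respect to $t$ selects $\mathrm{Proj}(t,\langle x,y|T\rangle)$.
- A **hybrid rule** is given by dual-thresholds $a,b$ in $T$ with $|\langle a,b|T\rangle|\ge3$ and a designated voter, whose peak we call $x$. It selects $x$ if $x\in\langle a,b|T\rangle$, selects $\mathrm{Proj}(a,\langle x,y|T\rangle)$ if $x\in A^{a\rightharpoonup b}\setminus\{a\}$, and selects $\mathrm{Proj}(b,\langle x,y|T\rangle)$ if $x\in A^{b\rightharpoonup a}\setminus\{b\}$.

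### 3.3 Forest rules

**Definition 5.** Given a forest with root set $M$, let $x\circ y$ be the first alternative on $\rho(x)$ that belongs to $M\cup\rho(y)$. Its two **forest rules** are $r_1(P_1)\circ r_1(P_2)$ and $r_1(P_2)\circ r_1(P_1)$.

If $x$ and $y$ have the same root, then $x\circ y=y\circ x$ is the point where their routes merge. Otherwise $x\circ y$ is the root of $x$. A forest rule is therefore unanimous and tops-only, and behaves like a dictatorship on $M$.

**Observation 1.** If $u$ is a non-root and $y\notin B_u$, then $B_u$ is disjoint from $M\cup\rho(y)$, because $\rho(y)$ contains the route of each of its members. Also, if $x\circ y\ne x$, the arrow $u\to x\circ y$ on $\rho(x)$ has $x\in B_u$ and $y\notin B_u$.

**Definition 6.** A forest **fits** $\mathbb D$ if, for every arrow $x\to y$ and every $P\in\mathbb D$:

- (F1) if $r_1(P)\in B_x$, then $x\mathrel{P}y$ and $\max^P(A\setminus B_x)=y$;
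- (F2) if $r_1(P)\notin B_x$ and $y$ is a root, then $y\mathrel{P}z$ for all $z\in B_x$.

The root set of a fitting forest is a **core**. The forest with no arrows shows that $A$ is a core.

**Observation 2.** Let $c$ be the root of $r_1(P)$. If $P$ satisfies (F1) for all arrows, it satisfies (F2) for the branches at $c$. Indeed, either $c$ is the peak, or (F1) for the last arrow of the peak's route makes $c$ the best alternative outside the peak's branch. In particular, (F1) implies (F2) when there is only one root.

## 4 Results

### 4.1 Non-dictatorial domains and their rules

The first statement is the necessity half of CZ's Auxiliary Proposition, which is the half their theorem needs. It is proved in Appendix A.

**Auxiliary Proposition.** *A non-dictatorial domain that satisfies path-connectedness and leaf symmetry has the unique seconds property.*

The next two propositions are proved in Appendices B and C.

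**Proposition 1.** *On a path-connected domain, the two-voter, tops-only and strategy-proof rules are exactly the forest rules of fitting forests.*

**Proposition 2.** *Let $\mathbb D$ satisfy path-connectedness and diversity.*

- *(i) Every core is an interval. A singleton $\{t\}$ is a core if and only if $\mathbb D\subseteq\mathbb D_{\rm SSP}(T,t)$ for some $T$. The cores with at least two elements are exactly the sets $\langle a,b|T\rangle$ with $\mathbb D\subseteq\mathbb D_{\rm SH}(T,a,b)$.*
- *(ii) Let $[a,b]$ and $[a',b']$ be cores. If $a\le b'$, then $[a,b']$ is a core. If $a>b'$, then $\{a\}$ and $\{b'\}$ are cores.*
- *(iii) If some core has two elements, then some core has one.*

### 4.2 The classification

**Theorem 1** (CZ, Theorem 1). *Let $\mathbb D$ be a non-dictatorial, unidimensional domain.*

- *(i) The following are equivalent: $\mathbb D$ admits an invariant, tops-only and strategy-proof rule; $\mathbb D$ is a semi-single-peaked domain; $\mathbb D$ admits a two-voter, strategy-proof projection rule. Moreover, every invariant, tops-only and strategy-proof rule is a projection rule.*
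- *(ii) $\mathbb D$ admits no invariant, tops-only and strategy-proof rule if and only if it is a semi-hybrid domain with the unique seconds property. In that case every two-voter, tops-only and strategy-proof rule is a hybrid rule, and behaves like a dictatorship on a set containing the free zone.*

The proof is in Appendix D.

**Remark 1.** In case (ii), the proof identifies the free zone as the intersection of all cores. The free zone is therefore unique, and is an interval of $a_1<\dots<a_m$.

## 5 Literature Review and Final Remarks

### 5.1 A review of the literature

The theorem is due to CZ, and theirs is the only earlier proof known to us. Several of our local arguments have counterparts there (the numbers refer to their arXiv version):

- Lemma 1(ii) below is a form of their Lemma 1.
- Moving a peak along a path is the device of their Lemma 5.
- Lemmas 10 and 18 there read preference restrictions off a rule, as did Chatterji, Sanver and Sen (2013), who also proved that projection rules are strategy-proof.
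- Lemmas 14–17 there construct a tree from a non-invariant rule, and Lemmas 12 and 20 splice trees in particular cases.
- Obtaining a free zone by minimality is an idea that CZ credit to a referee.

What this paper adds is a single forest defined for every two-voter strategy-proof rule, the arrow-by-arrow conditions (F1) and (F2), and the reduction of the classification to intervals.

Other ingredients are older. Lemma 1(i) is Claims A and B of Sen (2001). Reasoning with the outcomes available to a voter follows Barberà and Peleg (1990). The reduction from $n$ voters to two is the cloning argument of Sen (2001) and Aswal, Chatterji and Sen (2003), and the latter paper introduced the unique seconds property. Panda, Pramanik and Saxena (2025) obtain a decisive voter for every alternative when the relevant graph has no leaves, which is close to the case $M=A$ of our Lemma 2.

Dictatorial power on the cycles of a graph, combined with compromise on the attached trees, appears for single-peaked preferences in Schummer and Vohra (2002) and Peters, Roy and Sadhukhan (2021). With one root, $\circ$ is a semilattice operation of the kind studied by Chatterji and Massó (2018). Reversed preferences are used to fix an underlying line by Puppe (2018) and Chatterji et al. (2022).

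### 5.2 Final remarks

Each richness condition has a separate role. Path-connectedness produces the forest, diversity makes its root set an interval, and leaf symmetry is needed only for the unique seconds property. We have not revisited the further results of CZ on anonymous $n$-voter rules and on tops-only domains.

# Appendix

## A Proof of the Auxiliary Proposition

Under a strategy-proof rule, each voter receives her best outcome among those she can obtain against the others' reports. Two consequences follow.

- (SP1) If the outcome is $z$, it remains $z$ when a voter switches to a preference with peak $z$.
- (SP2) If a voter switches from $(x\,y\cdots)$ to $(y\,x\cdots)$, keeping the lower ranks fixed, the outcome either stays the same or changes from $x$ to $y$.

For Lemmas 1 and 2, let $\mathbb D$ be path-connected and let $f:\mathbb D^2\to A$ be a strategy-proof rule, not necessarily tops-only. Let $\{i,j\}=\{1,2\}$. Write $x\rhd_i y$ if $f$ selects $x$ whenever voter $i$ has peak $x$ and voter $j$ has peak $y$. Unanimity gives $x\rhd_i x$. For $x\ne y$, the relations $x\rhd_i y$ and $y\rhd_j x$ are incompatible.

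**Lemma 1.** *Let $x\approx y$.*

- *(i) Either $x\rhd_i y$ or $y\rhd_j x$.*
- *(ii) If $x\rhd_i y$ and some path in $G$ from $y$ to $z$ avoids $x$, then $x\rhd_i z$ and $y\rhd_i z$.*

*Proof.* Take $i=1$, and fix $P=(x\,y\cdots)$ and $P'=(y\,x\cdots)$ in $\mathbb D$.

*Claim: if $f(P,P')=x$ and $y\rhd_1 z$, then $x\rhd_1 z$.*

Let $Q\in\mathbb D^z$. Voter 1 can obtain $y$ against $Q$, so $f(P,Q)\in\{x,y\}$. The value $y$ would give $f(P,P')=y$ by (SP1). Hence $f(P,Q)=x$, and (SP1) extends this from $P$ to all of $\mathbb D^x$. This proves the claim.

(i) Voter 1 can obtain $y$ against $P'$, so $f(P,P')\in\{x,y\}$. If the outcome is $x$, the claim with $z=y$ gives $x\rhd_1y$. If it is $y$, the symmetric argument gives $y\rhd_2x$.

(ii) We use induction on the length of the path, the case $z=y$ being trivial. Let $w$ follow $y$ on the path, and let $Q=(y\,w\cdots)$ and $Q'=(w\,y\cdots)$ witness $y\sim w$. Since $f(P,Q)=x\notin\{y,w\}$, (SP2) gives $f(P,Q')=x$. Voter 1 can thus obtain $x$ against $Q'$, so $f(P',Q')\in\{y,x\}$. Hence $w\rhd_2y$ fails, and (i) gives $y\rhd_1w$. The path from $w$ to $z$ avoids $y$, so $y\rhd_1z$ by induction. The claim now gives $x\rhd_1z$. ∎

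Write $x\to y$ if $x\sim y$, $y\rhd_1x$ and $y\rhd_2x$. Call voter $i$ **decisive** for $c$ if $c\rhd_i z$ for all $z$. Let $M$ be the set of alternatives for which some voter is decisive.

**Lemma 2.** *These arrows form a forest with root set $M$. Moreover:*

- *(i) if $x\to y$, then $w\to x$ for every neighbour $w\neq y$ of $x$ in $G$;*
- *(ii) if $c\in\rho(z)$, then $c\rhd_1z$ and $c\rhd_2z$;*
- *(iii) one voter is decisive for all of $M$.*

*Proof.* Statement (i) is Lemma 1(ii) applied to the path $(x,w)$. Since $x\to w$ and $w\to x$ are incompatible, at most one arrow leaves each alternative. No arrow leaves a member of $M$, again by incompatibility.

Let $x\notin M$. If $x\rhd_i w$ held for every neighbour $w$, then Lemma 1(ii) and connectedness would make $i$ decisive for $x$. So, by Lemma 1(i), $x$ has neighbours $y,y'$ with $y\rhd_1x$ and $y'\rhd_2x$. If $y\ne y'$, Lemma 1(ii) gives $x\rhd_1y'$, which is incompatible with $y'\rhd_2x$. Hence $y=y'$ and $x\to y$.

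Suppose a directed path leads from $z$ to $c$. Apply Lemma 1(ii) to its last arrow and to the rest of the path read backwards. This gives $c\rhd_1z$ and $c\rhd_2z$, which proves (ii). It also excludes $c\to z$, so there is no directed cycle. As $A$ is finite, $M$ is nonempty and we have a forest.

Finally, different voters cannot be decisive for distinct alternatives, which gives (iii). ∎

**Proof of the Auxiliary Proposition.** Choose a non-dictatorial, strategy-proof rule $f$ with the least possible number $n$ of voters.

*Step 1: $n=2$.* Suppose $n\ge3$, and put $g(P_1,P_3,\dots,P_n)=f(P_1,P_1,P_3,\dots,P_n)$. This is a rule. It is strategy-proof, because voters 1 and 2 can make a joint misreport one at a time, and neither move improves the outcome for their common preference. By minimality, $g$ has a dictator.

Suppose the dictator is a voter $k\ge3$. At any profile with outcome $z$ under $f$, let voters 1 and 2 switch to a common preference with peak $z$. The outcome remains $z$ by (SP1), so $z$ is the peak of $k$. Thus $k$ dictates $f$, a contradiction.

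So the merged voter dictates $g$. For each $P_3,\dots,P_n$, the map $f(\cdot,\cdot,P_3,\dots,P_n)$ is strategy-proof and, by (SP1), unanimous. By minimality it has a dictator. Suppose a change from $P_k$ to $P_k'$ by some $k\ge3$ alters this dictator. Give the new dictator the peak $r_1(P_k)$ and the old one a different peak. Then voter $k$ with preference $P_k$ gains by reporting $P'_k$. The dictator is therefore always the same and dictates $f$, again a contradiction.

*Step 2: a unique second.* As $f$ is non-dictatorial, $M\ne A$ by Lemma 2(iii). Choose a non-root $x$ that no arrow enters, and let $x\to y$. By Lemma 2(i), $x$ is a leaf of $G$.

Suppose $|\mathcal S(\mathbb D^x)|>1$. Leaf symmetry gives $z\ne y$ with $z\approx x$, and by Lemma 1(i) either $z\rhd_1x$ or $x\rhd_2z$. In the first case, Lemma 1(ii) along $(x,y)$ gives $x\rhd_1y$. In the second, take a path from $z$ to $y$. It cannot pass through the leaf $x$, so Lemma 1(ii) gives $x\rhd_2y$. Both conclusions contradict $x\to y$. Hence $|\mathcal S(\mathbb D^x)|=1$. ∎

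## B Proof of Proposition 1

*Step 1: every two-voter, tops-only and strategy-proof rule $f$ is a forest rule.* Take the forest of Lemma 2, and assume that voter 1 is decisive for $M$. Write $f(x,y)$ for the outcome at peaks $x,y$, and let $c=x\circ y$. Since $c\in M\cup\rho(y)$ and $c\in\rho(x)$, Lemma 2 gives
$$f(c,y)=c=f(x,c).$$

Fix a path in $G$ from $x$ to $y$. We claim that it passes through $c$. If $c\ne x$, take the arrow $u\to c$ of Observation 1. The path starts in $B_u$ and ends outside it, and by Lemma 2(i) this arrow is the only edge of $G$ leaving $B_u$. The claim follows.

Start at peaks $(c,y)$ and move voter 1's peak back along the path to $x$. By (SP2) and the tops-only property, the outcome can change only by moving along with the peak. So $f(x,y)$ lies on the segment between $x$ and $c$. Starting at $(x,c)$ and moving voter 2's peak to $y$ shows that it also lies on the segment between $c$ and $y$. Hence $f(x,y)=c$.

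*Step 2: if a forest rule is strategy-proof, its forest fits.* Let $P\in\mathbb D$ have peak $p$. Strategy-proofness says that, for all $q,z\in A$,
$$(p\circ z)\mathrel{R}(q\circ z)\qquad\text{and}\qquad(z\circ p)\mathrel{R}(z\circ q).$$

Let $x\to y$ and $p\in B_x$. Then $p\circ x=x$ and $y\circ x=y$, so $x\mathrel{P}y$. This applies to every arrow of $\rho(p)$, so $P$ declines along $\rho(p)$. If $z\notin B_x$, Observation 1 places $p\circ z$ on $\rho(y)$. Therefore $y\mathrel{R}(p\circ z)\mathrel{R}(z\circ z)=z$, which proves (F1).

If instead $p\notin B_x$, $y$ is a root and $z\in B_x$, then $y=(z\circ p)\mathrel{R}(z\circ z)=z$. This proves (F2).

*Step 3: if a forest fits, its rules are strategy-proof.* Let the peaks be $x$ and $y$, with outcome $x\circ y$.

The voter with peak $x$ can obtain only members of $M\cup\rho(y)$. Either $x\circ y=x$, or Observation 1 and (F1) make $x\circ y$ her best alternative in $M\cup\rho(y)$.

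The voter with peak $y$ can obtain only members of $\rho(x)$. If $x$ and $y$ have the same root, the outcome equals $y\circ x$, her best alternative in $M\cup\rho(x)$ by the preceding paragraph. Otherwise the outcome is the root of $x$. The rest of $\rho(x)$, if any, lies in a branch not containing $y$, and (F2) ranks it below that root. ∎

## C Proof of Proposition 2

The first lemma translates Sections 3.1 and 3.2 into the language of forests. Let $T$ be a tree in which $a,b$ are either equal or dual-thresholds. Let $F(T,a,b)$ be the forest with root set $\langle a,b|T\rangle$ obtained by erasing the edges of this path and directing all other edges towards it.

**Lemma 3.**

- *(i) $F(T,a,a)$ fits $\mathbb D$ if and only if $\mathbb D\subseteq\mathbb D_{\rm SSP}(T,a)$. Its forest rules both equal the projection rule on $T$ with respect to $a$.*
- *(ii) For $a\ne b$, $F(T,a,b)$ fits $\mathbb D$ if and only if $\mathbb D\subseteq\mathbb D_{\rm SH}(T,a,b)$. If it has at least three roots, its forest rules are hybrid rules.*

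*Proof.* Let $P$ have peak $p$, and let $c$ be the root of $p$. The arrows $x\to y$ with $p\in B_x$ are those of $\rho(p)=\langle p,c|T\rangle$. For such an arrow, $A\setminus B_x$ consists of the alternatives whose projection on $\rho(p)$ is $y$ or comes after $y$. Hence $P$ satisfies (F1) for all arrows if and only if $P\in\mathbb D_{\rm SSP}(T,c)$. Both conditions hold trivially when $p=c$.

By Observation 2, (F2) adds conditions only at roots other than $c$. For $a=b$ there are none. For $a\neq b$ they say that $\max^P(A^{a\rightharpoonup b})=a$ if $c\ne a$, and $\max^P(A^{b\rightharpoonup a})=b$ if $c\ne b$. Altogether these are the conditions of Definitions 1 and 2.

Finally, let $x$ have root $c$. Then $\mathrm{Proj}(c,\langle x,y|T\rangle)$ is the point where the two routes merge if $y$ also has root $c$, and equals $c$ otherwise. So it is $x\circ y$, as Definition 4 requires. ∎

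From now on, $\mathbb D$ satisfies path-connectedness and diversity.

**Lemma 4.** *Let $F$ be a fitting forest.*

- *(i) Each arrow $x\to y$ is an edge of $G$, and is the only edge of $G$ leaving $B_x$.*
- *(ii) The root set is an interval $[a,b]$. The branches are $A_{<a}$, at $a$, and $A_{>b}$, at $b$, whenever these sets are nonempty.*
- *(iii) $F=F(T,a,b)$ for some tree $T$.*

*Proof.* (i) Since $G$ is connected, some edge $u\sim v$ has $u\in B_x$ and $v\notin B_x$. For any such edge, apply (F1) to a preference $(u\,v\cdots)$. Its best alternative outside $B_x$ is $v$, so $v=y$. It ranks $x$ above $v$, so $x=u$.

(ii) Let $B_x$ be a branch at $c$. By (F1) and (F2), a preference in $\mathbb D$ ranks $x$ above $c$ exactly when its peak lies in $B_x$. As $\underline P$ and $\overline P$ disagree on this pair, exactly one of $a_1,a_m$ lies in $B_x$.

Suppose it is $a_1$. Then (F1) for $\underline P$ gives $z\ge c$ for all $z\notin B_x$, and (F2) for $\overline P$ gives $z<c$ for all $z\in B_x$. So $B_x=A_{<c}$, and $c$ is the least root. Symmetrically, a branch containing $a_m$ is $A_{>c}$ with $c$ the greatest root. Since the branches partition the non-roots, (ii) follows.

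(iii) Join the roots by a path in increasing order. By (ii), branches are attached only at the ends of this path. ∎

**Proof of Proposition 2.** Statement (i) follows from Lemmas 3 and 4.

For (ii), let $F$ and $F'$ be fitting forests with root sets $[a,b]$ and $[a',b']$.

If $a\le b'$, combine the arrows of $F$ that start in $A_{<a}$ with those of $F'$ that start in $A_{>b'}$. This gives a forest with root set $[a,b']$. Each arrow keeps its set $B_x$, and ends at a root only if it did before. So the new forest fits.

Let $a>b'$. By Lemma 4 for $F$, exactly one edge of $G$ joins $A_{<a}$ to $A_{\ge a}$, and it has the form $\{x,a\}$. The route of $a$ in $F'$ is a path in $G$ ending at $b'<a$. It must use this edge, and so $a\to x$ in $F'$. By Lemma 4(i) for $F'$, the set $B_a$ of $F'$ is the component of $a$ when this edge is removed from $G$. That component is $A_{\ge a}$.

Now combine the arrows of $F$ that start in $A_{<a}$ with those of $F'$ that start in $A_{>a}$. This gives a forest with the single root $a$, in which each arrow keeps its set. So (F1) holds, and (F2) follows by Observation 2. Thus $\{a\}$ is a core, and by symmetry so is $\{b'\}$.

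For (iii), let a fitting forest have roots $a<b$ only, and add the arrow $b\to a$. The old arrows keep their sets, and $B_b=A_{\ge b}=A_{>a}$. A preference with peak in $B_b$ ranks $b$ above $a$, either trivially or by (F1) for the branch at $b$. It ranks $a$ above all of $A_{<a}$ by (F2). So the new arrow satisfies (F1), and $\{a\}$ is a core by Observation 2. ∎

## D Proof of Theorem 1

By Proposition 1, the two-voter, tops-only and strategy-proof rules are the forest rules of fitting forests. Consider one, with core $[a,b]$. By Lemma 4(ii), $a_1$ has root $a$ and $a_m$ has root $b$. If $a\ne b$, then $a_1\circ a_m=a\ne b=a_m\circ a_1$. If $a=b$, then $\circ$ is commutative. Hence

$$\text{the rule is invariant if and only if its core is a singleton.}\tag{1}$$

**Proof of Statement (i).** By (1), an invariant, tops-only and strategy-proof rule exists exactly when some core is a singleton. By Proposition 2(i), this holds exactly when $\mathbb D$ is semi-single-peaked. Every such rule is a projection rule, by (1), Lemma 4(iii) and Lemma 3(i). Conversely, every two-voter projection rule is invariant and tops-only.

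**Proof of Statement (ii).** Suppose that no invariant, tops-only and strategy-proof rule exists, so that no core is a singleton. By Proposition 2(ii), the intersection of two cores is then a core. The intersection $Z$ of all cores is therefore a core, and $|Z|\ge3$ by Proposition 2(iii).

By Proposition 2(i), $Z$ satisfies (H1) and (H2), and it is the only set that does. Condition (H3) holds because $\mathbb D$ is not semi-single-peaked. So $\mathbb D$ is a semi-hybrid domain with free zone $Z$. It has the unique seconds property by the Auxiliary Proposition.

Every two-voter, tops-only and strategy-proof rule has a core $M\supseteq Z$ and behaves like a dictatorship on $M$. Since $|M|\ge3$, it is a hybrid rule by Lemmas 4(iii) and 3(ii).

Conversely, let $\mathbb D$ be a semi-hybrid domain. By Proposition 2(i), its free zone is a core $[a,b]$ with $a<b$. In view of (1), it suffices to show that no singleton $\{t\}$ is a core. Suppose one is.

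If $a<t<b$, then $[a,t]$ is a core by Proposition 2(ii), contradicting (H2).

Otherwise we may assume by symmetry that $t\le a$. Then $\{a\}$ is a core by Proposition 2(ii). Its fitting forest is a spanning tree of $G$ by Lemma 4(i). The graph $G$ has no further edge, since such an edge would be a second one leaving some $B_x$. Hence $G$ is a tree, and $\mathbb D\subseteq\mathbb D_{\rm SSP}(G,a)$ by Lemma 3(i).

Lemma 4 for the core $\{a\}$ shows that $a$ has exactly one neighbour in $A_{>a}$. Lemma 4 for the core $[a,b]$ shows that any edge leaving $A_{>b}$ ends at $b$, so this neighbour lies in $[a,b]$. Thus $a$ is a leaf of the subgraph induced on the free zone, contradicting (H3). ∎

## References

Aswal, N., S. Chatterji, and A. Sen (2003): "Dictatorial domains," *Economic Theory*, 22, 45–62.

Barberà, S. and B. Peleg (1990): "Strategy-proof voting schemes with continuous preferences," *Social Choice and Welfare*, 7, 31–38.

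Chatterji, S. and J. Massó (2018): "On strategy-proofness and the salience of single-peakedness," *International Economic Review*, 59, 163–189.

Chatterji, S., S. Roy, S. Sadhukhan, A. Sen, and H. Zeng (2022): "Probabilistic fixed ballot rules and hybrid domains," *Journal of Mathematical Economics*, 100, 102656.

Chatterji, S., R. Sanver, and A. Sen (2013): "On domains that admit well-behaved strategy-proof social choice functions," *Journal of Economic Theory*, 148, 1050–1073.

Chatterji, S. and H. Zeng (2023): "A taxonomy of non-dictatorial unidimensional domains," *Games and Economic Behavior*, 137, 228–269. arXiv:2201.00496.

Gibbard, A. (1973): "Manipulation of voting schemes: A general result," *Econometrica*, 41, 587–601.

Moulin, H. (1980): "On strategy-proofness and single peakedness," *Public Choice*, 35, 437–455.

Panda, A., A. Pramanik, and R. Saxena (2025): "Local strategy-proofness and dictatorship," arXiv:2507.00913.

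Peters, H., S. Roy, and S. Sadhukhan (2021): "Unanimous and strategy-proof probabilistic rules for single-peaked preference profiles on graphs," *Mathematics of Operations Research*, 46, 811–833.

Puppe, C. (2018): "The single-peaked domain revisited: A simple global characterization," *Journal of Economic Theory*, 176, 55–80.

Satterthwaite, M. A. (1975): "Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions," *Journal of Economic Theory*, 10, 187–217.

Schummer, J. and R. V. Vohra (2002): "Strategy-proof location on a network," *Journal of Economic Theory*, 104, 405–428.

Sen, A. (2001): "Another direct proof of the Gibbard-Satterthwaite Theorem," *Economics Letters*, 70, 381–385.
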